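# The Hurwitz expansion of the Jacobi unitary ensemble from one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gisonni, Grava and Ruzza proved that the positive and negative correlators of the Jacobi unitary ensemble are generating functions of triple monotone Hurwitz numbers. We give a short, self-contained proof. One integration by parts yields a two-term recursion for the tensor moments of $X^{\pm1}$, and the theorem follows by taking a trace of its solution. The proof uses no eigenvalue density, symmetric functions, Selberg-type integrals, representation theory or Weingarten calculus. It treats both signs and all admissible complex parameters at once.

## 1. The theorem

Let $\Omega$ be the set of $N\times N$ Hermitian matrices with spectrum in $(0,1)$. For $\operatorname{Re}\alpha,\operatorname{Re}\beta>-1$, the Jacobi unitary ensemble (JUE) is defined by

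$$
\langle f\rangle=\frac{\int_\Omega f\,w\,dX}{\int_\Omega w\,dX},\qquad w(X)=\det(X)^\alpha\det(1-X)^\beta .
$$

As this definition presupposes, $w$ is integrable and its integral is nonzero. We never need the value of that integral. For moments of $X^{-1}$ of degree at most $n$ we assume, as in [GGR], that $\operatorname{Re}\alpha>n-1$. These moments then exist, because the entries of $X^{-1}$ are $O(1/\det X)$ by Cramer's rule.

A sequence of transpositions $\tau_i=(a_i\,b_i)\in S_n$, with $a_i<b_i$, is *monotone* if $b_1\le\dots\le b_r$. For partitions $\lambda,\mu,\nu\vdash n$ and $g\in\mathbb Z$, put

$$
e=\ell(\lambda)+\ell(\mu)+\ell(\nu)+2g-2,
$$

where $\ell$ denotes the number of parts. The *triple monotone Hurwitz number* $h_g(\lambda,\mu,\nu)$ counts the tuples $(\pi_1,\pi_2,\tau_1,\dots,\tau_r)$ in $S_n$ such that:

- $(\tau_1,\dots,\tau_r)$ is a monotone sequence of $r=e-n$ transpositions;
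- $\pi_1$, $\pi_2$ and $\pi_1\pi_2\tau_1\cdots\tau_r$ have cycle types $\mu$, $\nu$ and $\lambda$, respectively.

Write $n!/z_\lambda$ for the number of permutations of cycle type $\lambda$.

**Theorem** ([GGR, Theorem 1.3]). *Let $\lambda\vdash n$, $\alpha=(c_\alpha-1)N$ and $\beta=(c_\beta-1)N$. Then*

$$
(-1)^nN^{\ell(\lambda)}\frac{n!}{z_\lambda}\Big\langle\prod_j\operatorname{tr}X^{\lambda_j}\Big\rangle
=\sum_{g}N^{2-2g}\sum_{\mu,\nu\vdash n}\frac{c_\alpha^{\ell(\nu)}}{(-c_\alpha-c_\beta)^{e}}\,h_g(\lambda,\mu,\nu),
\tag{1}
$$

$$
(-1)^nN^{\ell(\lambda)}\frac{n!}{z_\lambda}\Big\langle\prod_j\operatorname{tr}X^{-\lambda_j}\Big\rangle
=\sum_{g}N^{2-2g}\sum_{\mu,\nu\vdash n}\frac{(1-c_\alpha-c_\beta)^{\ell(\nu)}}{(c_\alpha-1)^{e}}\,h_g(\lambda,\mu,\nu).
\tag{2}
$$

*More precisely, (1) holds with absolute convergence when $|\alpha+\beta+2N|>n-1$, and so does (2) when $\operatorname{Re}\alpha>n-1$. The correlators extend to rational functions of $(N,\alpha,\beta)$. For any fixed complex $c_\alpha,c_\beta$ for which the denominators above are nonzero, (1) and (2) are their Laurent expansions at $N=\infty$.*

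**The range of $g$.** The sums run over all integers $g$, and the condition $r\ge0$ forces $g\ge1-n$. In [GGR] the range is printed as $g\geq0$. However, the tuples need not act transitively, so negative $g$ must be included. For example, when $\lambda=(1,1)$ the left side of (1) has order $N^4$, which is the term $g=-1$. Sushkov [S] also states the result with $g\in\mathbb Z$. The range $g\geq0$ is correct for the connected version, which we prove in Section 4.

## 2. Previous proofs and what is new

The proof in [GGR] passes to eigenvalues and expands in Schur polynomials by the Cauchy identity. It evaluates the coefficients with the Schur–Selberg integral and the dimension formula for irreducible representations of $S_n$. Negative powers need an additional identity for complementary partitions. Following Harnad and Orlov [HO], the proof then returns to permutations through Frobenius' character formula, central idempotents, and Jucys' theorem on the eigenvalues of the Jucys–Murphy elements.

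Later work relies on comparable inputs.

- Ruzza [R] extends the theorem to Jacobi $\beta$-ensembles, using Jack polynomials and Kadell's integral.
- Sushkov [S] extends (1) to an arbitrary interval, taking (1) as input.
- Howard and Pezeshki [HP] compute tensor moments of the matrix beta distribution by Schur–Weyl duality.
- For integer $\alpha,\beta$, the JUE is a corner of a Haar-random projection [C]. Coulter, Do and Moskovsky [CDM] express the moments of such projections through Jucys–Murphy elements, starting from the Weingarten formula for the unitary group. Their orthogonality relations have the same shape as our recursion (5). This gives another route to (1), but non-integer parameters and negative powers require further arguments.

The earlier Laguerre analogue, due to Cunden, Dahlqvist and O'Connell [CDO], starts from the Wishart moment formulas of [GLM], which were obtained with the help of characters.

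**What is new here is the proof.** We obtain the product formula (6) for the tensor moments directly from the density $w$. The key observation is that the derivation $Y\mapsto(1-Y)EY$ produces no boundary term and gives the same recursion for $Y=X$ and $Y=X^{-1}$. To my knowledge, this proof has not appeared before. Formula (6) itself is not claimed as new, since Schur–Weyl duality and Jucys' theorem translate it into the known Schur averages.

Of the ingredients of [GGR], only the two elementary expansions (7) and (8) remain, and we prove both. They go back to Jucys [J] and Novak [N]. Integration by parts is a classical tool for computing moments; see Haff's Wishart identity [H] and Aomoto's proof of the Selberg integral [A].

## 3. Proof of the theorem

For $N=1$, integrating the derivative of $x^{\alpha+m}(1-x)^{\beta+1}$ gives

$$
(\alpha+\beta+m+1)\langle x^m\rangle=(\alpha+m)\langle x^{m-1}\rangle .
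$$

We do the same for matrices. Fix $n\geq1$, let $E$ be a constant complex $N\times N$ matrix, and define $Y,V,p,q$ by either row of this table.

| | $Y$ | $V$ | $p$ | $q$ |
|---|---|---|---|---|
| for (1) | $X$ | $(1-X)EX$ | $\alpha+N$ | $\alpha+\beta+2N$ |
| for (2) | $X^{-1}$ | $(1-X)E$ | $-\alpha-\beta-N$ | $-\alpha$ |

### Step 1. Integration by parts

Let $D_E$ be differentiation along the complex vector field $V$. Explicitly, a real basis $(B_a)$ of the Hermitian matrices is also a complex basis of all matrices. Write $X=\sum x_aB_a$ and $V=\sum v_aB_a$, and set

$$
D_E=\sum_a v_a\frac{\partial}{\partial x_a},\qquad \operatorname{div}V=\sum_a\frac{\partial v_a}{\partial x_a}.
$$

Then $D_EX=V$ and $D_E(X^{-1})=-X^{-1}VX^{-1}$. So in both cases

$$
D_EY=(1-Y)EY. \tag{3}
$$

**Lemma.** *If $f$ is a polynomial of degree at most $n-1$ in the entries of $Y$, then*

$$
\big\langle D_Ef+f\operatorname{tr}[E(p-qY)]\big\rangle=0. \tag{4}
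$$

*Proof.* The divergence of $V$ is the trace of its differential. That differential is $H\mapsto(1-X)EH-HEX$ in the first case and $H\mapsto-HE$ in the second. A map $H\mapsto AHB$ has trace $\operatorname{tr}A\operatorname{tr}B$. Together with $D_E\log\det A=\operatorname{tr}(A^{-1}D_EA)$, this gives:

| | $D_E\log\det X$ | $D_E\log\det(1-X)$ | $\operatorname{div}V$ |
|---|---|---|---|
| $Y=X$ | $\operatorname{tr}[E(1-Y)]$ | $-\operatorname{tr}[EY]$ | $N\operatorname{tr}[E(1-2Y)]$ |
| $Y=X^{-1}$ | $\operatorname{tr}[E(Y-1)]$ | $-\operatorname{tr}E$ | $-N\operatorname{tr}E$ |

In each row, the three entries added with weights $\alpha,\beta,1$ give $\operatorname{tr}[E(p-qY)]$. Hence

$$
\operatorname{div}(fwV)=\big(D_Ef+f\operatorname{tr}[E(p-qY)]\big)\,w .
$$

It remains to check that there is no boundary term. Put $L=\log\det X+\log\det(1-X)$, and choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$. The set $\Omega$ is bounded and $L\to-\infty$ at its boundary. So $\chi(\varepsilon L)$ has compact support in $\Omega$ for every $\varepsilon>0$, and

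$$
0=\int_\Omega\operatorname{div}\big(\chi(\varepsilon L)fwV\big)
=\int_\Omega\chi(\varepsilon L)\operatorname{div}(fwV)+\varepsilon\int_\Omega\chi'(\varepsilon L)\,f\,(D_EL)\,w .
$$

By (3) and the table, both $\operatorname{div}(fwV)$ and $f(D_EL)w$ equal $w$ times a polynomial of degree at most $n$ in the entries of $Y$. They are therefore integrable. Letting $\varepsilon\to0$ gives (4) by dominated convergence. $\square$

### Step 2. The recursion

Let $S_n$ act on $(\mathbb C^N)^{\otimes n}$ by permuting the factors, and write $A_k$ for a matrix $A$ acting on the $k$-th factor. If $E^{ij}$ are the matrix units, then for $k\ne m$

$$
\sum_{i,j}\operatorname{tr}(E^{ij}A)\,E^{ji}_m=A_m,\qquad
\sum_{i,j}E^{ij}_kE^{ji}_m=(k\,m),\qquad
A_k\,(k\,m)=(k\,m)\,A_m .
$$

Define the tensor moments and the Jucys–Murphy elements by

$$
M_m=\langle Y_1\cdots Y_m\rangle,\qquad J_m=\sum_{k<m}(k\,m),
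$$

so that $M_0=1$ and $J_1=0$.

Let $1\le m\le n$. Apply (4) with $E=E^{ij}$ to each entry of $F=Y_1\cdots Y_{m-1}$. Multiply the resulting operator identity by $E^{ji}_m$, and sum over $i,j$.

The second term of (4) becomes $F(p-qY_m)$. In the first term, by (3), differentiating the factor $Y_k$ replaces it by

$$
(1-Y_k)\,(k\,m)\,Y_k=(k\,m)(1-Y_m)Y_k .
$$

This operator commutes with the other factors of $F$. Summing over $k<m$, the first term therefore becomes $J_m(1-Y_m)F$. Thus

$$
J_m(M_{m-1}-M_m)+pM_{m-1}-qM_m=0 .
$$

Since $Y_1\cdots Y_m$ commutes with permutations of the first $m$ factors, we can write this as

$$
\boxed{\,M_m\,(q+J_m)=(p+J_m)\,M_{m-1}.\,} \tag{5}
$$

Whenever the elements $q+J_m$ are invertible, iteration gives

$$
\langle Y^{\otimes n}\rangle=(p+J_n)\cdots(p+J_1)\,(q+J_1)^{-1}\cdots(q+J_n)^{-1}. \tag{6}
$$

### Step 3. Expanding and taking the trace

Let $\#\pi$ be the number of cycles of $\pi$. Every permutation in $S_m$ is uniquely of the form $\pi'$ or $(k\,m)\pi'$, with $\pi'\in S_{m-1}$ and $k<m$. In the first case $m$ forms a new cycle. In the second, it is inserted into a cycle of $\pi'$. By induction,

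$$
(p+J_n)\cdots(p+J_1)=\sum_{\pi_2\in S_n}p^{\#\pi_2}\,\pi_2 . \tag{7}
$$

Suppose $|q|>n-1$. Since $J_m$ is a sum of at most $n-1$ permutations, the geometric series for $(q+J_m)^{-1}$ converges absolutely in $\mathbb C[S_n]$. Multiplying these series in order gives

$$
(q+J_1)^{-1}\cdots(q+J_n)^{-1}
=\sum_{r\ge0}\frac{(-1)^r}{q^{n+r}}\sum_{(\tau_1,\dots,\tau_r)\text{ monotone}}\tau_1\cdots\tau_r . \tag{8}
$$

Let $\sigma$ have cycle type $\lambda$, and let $\operatorname{Tr}$ be the trace on $(\mathbb C^N)^{\otimes n}$. Summing indices along each cycle gives

$$
\operatorname{Tr}(A^{\otimes n}\sigma^{-1})=\prod_j\operatorname{tr}A^{\lambda_j}.
$$

In particular, $\operatorname{Tr}\rho=N^{\#\rho}$ for every permutation $\rho$.

Insert (7) and (8) into (6), multiply by $\sigma^{-1}$, and take the trace. In each term define $\pi_1$ by $\pi_1^{-1}=\pi_2\tau_1\cdots\tau_r\sigma^{-1}$. We obtain

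$$
\Big\langle\prod_j\operatorname{tr}Y^{\lambda_j}\Big\rangle
=\sum_{r\ge0}\ \sum_{\substack{\pi_1\pi_2\tau_1\cdots\tau_r=\sigma\\ (\tau_i)\text{ monotone}}}
\frac{(-1)^r\,N^{\#\pi_1}\,p^{\#\pi_2}}{q^{n+r}} . \tag{9}
$$

Now sum (9) over the $n!/z_\lambda$ permutations $\sigma$ of type $\lambda$. Group the terms by $r$ and by the types $\mu,\nu$ of $\pi_1,\pi_2$. Comparing signs of permutations in $\pi_1\pi_2\tau_1\cdots\tau_r=\sigma$ gives

$$
n+r\equiv\ell(\lambda)+\ell(\mu)+\ell(\nu)\pmod 2 .
$$

So $n+r=e$ for a unique integer $g$, and the corresponding group has $h_g(\lambda,\mu,\nu)$ terms. Writing $p=PN$ and $q=QN$, we get

$$
(-1)^nN^{\ell(\lambda)}\frac{n!}{z_\lambda}\Big\langle\prod_j\operatorname{tr}Y^{\lambda_j}\Big\rangle
=\sum_gN^{2-2g}\sum_{\mu,\nu\vdash n}\frac{P^{\ell(\nu)}}{(-Q)^{e}}\,h_g(\lambda,\mu,\nu).
$$

For $Y=X$ we have $(P,Q)=(c_\alpha,\ c_\alpha+c_\beta)$, which gives (1). For $Y=X^{-1}$ we have $(P,Q)=(1-c_\alpha-c_\beta,\ 1-c_\alpha)$, which gives (2). In the second case the condition $|q|=|\alpha|>n-1$ holds automatically.

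Finally, $q+J_m$ is invertible in the finite-dimensional algebra $\mathbb C[S_n]$ for all but finitely many $q$, and its inverse is rational in $q$. Hence (6) and $\operatorname{Tr}\rho=N^{\#\rho}$ express each correlator as a single rational function of $(N,p,q)$. By (7) and (8), the series (9) converges to this function for all complex $N,p,q$ with $|q|>n-1$. For fixed $P$ and $Q\neq0$, it is therefore the Laurent expansion at $N=\infty$. $\blacksquare$

## 4. The connected version

Formula (9) also gives the connected statement in [GGR, Remark 1.4]. Let $h_g^{\mathsf c}(\lambda,\mu,\nu)$ count only those tuples that generate a transitive subgroup of $S_n$.

**Corollary.** *Formulas (1) and (2) remain true when the correlator is replaced by the joint cumulant of the variables $\operatorname{tr}X^{\pm\lambda_j}$, and $h_g$ is replaced by $h_g^{\mathsf c}$. Only $g\ge0$ then occurs.*

*Proof.* The orbits of a tuple in (9) are unions of cycles of $\sigma$, so they define a set partition of those cycles. The tuple restricts to a transitive monotone tuple on each orbit, with the order inherited from $\{1,\dots,n\}$. Its weight in (9) is the product of the weights of these restrictions.

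Conversely, transitive tuples on the blocks of such a partition assemble in exactly one way. Indeed, transpositions from different blocks have different larger entries, so there is a unique monotone way to merge the sequences.

Thus the moment is a sum, over set partitions of the cycles, of products of transitive sums. The same holds for every subcollection of the cycles. These are the moment–cumulant relations, which determine the cumulants uniquely. Hence the cumulant equals the sum (9) restricted to transitive tuples. Now sum over $\sigma$ as before.

A transitive tuple, completed by $\sigma^{-1}$, is the monodromy of a connected branched cover of the sphere. By the Riemann–Hurwitz formula this cover has Euler characteristic $\ell(\lambda)+\ell(\mu)+\ell(\nu)-n-r=2-2g$, so $g\ge0$. $\square$

## 5. A check

For $n=1$ and $n=2$, formula (6) reads

$$
\langle Y\rangle=\frac pq,\qquad
\langle Y\otimes Y\rangle=\frac{p\,\big[\,pq-1+(q-p)\,(1\,2)\,\big]}{q(q^2-1)} .
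$$

Taking traces, we find in both cases

$$
\langle\operatorname{tr}Y-\operatorname{tr}Y^2\rangle
=\frac{Np(q-p)(q-N)}{q(q^2-1)}
=\frac{N(\alpha+N)(\beta+N)(\alpha+\beta+N)}{q(q^2-1)} .
$$

For $q=\alpha+\beta+2N$ and $q=-\alpha$, these are the values $A_1(N)$ and $-\widetilde A_1(N)$ that [GGR] obtains by a separate method based on orthogonal polynomials.
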